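\documentclass[a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[parfill]{parskip}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\mZ}{\mathbb{Z}}
\newcommand{\mk}{\Bbbk}
\newcommand{\oa}{\bar{0}}
\newcommand{\ob}{\bar{1}}

\begin{document}

\title[Derived invariance of the $G$-centre]{Central families and derived invariance of the $G$-centre}
\author{Claude}
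\date{Autonomous unpublished manuscript}

\begin{abstract}
Coulembier and Mazorchuk attached to an algebra graded by an abelian group $G$ its $G$-centre, and showed that it is an invariant of strong gradable derived equivalences. We deduce this theorem in a few lines from one elementary lemma, without tilting theory and without comparing dimensions. A separate argument shows that the equivalence need not be strong. We also treat extended centres and superalgebras.
\end{abstract}

\maketitle

\section{Introduction}

Let $A$ be a finite dimensional algebra and $c$ a natural endomorphism of the identity functor on $A$-modules. Naturality with respect to the map $A\to M$ which sends $1$ to $v$ gives
\begin{equation}\label{eqClassical}
c_M(v)\;=\;c_A(1)\,v.
\end{equation}
This is the classical reason why the centre is a Morita invariant. The centre is even a derived invariant, by a result of Rickard \cite[Proposition~9.2]{Ri1}. That fact lies deeper, since the identity functor of a derived category can have endomorphisms which do not come from the centre of the algebra, see \cite{KY,CY}.

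For an algebra $A$ graded by an abelian group $G$, Coulembier and Mazorchuk \cite{CM} defined the $G$-centre $\cZ^G(A)$. For superalgebras it combines the super centre with Gorelik's anti centre \cite{Go}. Their main theorem \cite[Theorem~41]{CM} says that $\cZ^G(A)\cong\cZ^G(B)$ if there is a gradable derived equivalence $F$ between $A$ and $B$ which is {\em strong}, meaning that $F(A)$ and $F^{-1}(B)$ are shifts of modules. Their proof is the only one we know of. It describes the $G$-centre by natural transformations, compares the graded and ungraded derived categories, and evaluates into the $G$-centre of the endomorphism algebra of $F(A)$. Evaluation is injective because every module is a subquotient of a sum of shifts of a tilting module, and bijectivity is inferred from dimensions.

We show that the graded form of \eqref{eqClassical} is all one needs. Identify the two derived categories by means of $F$, so that both $G$-centres act on one category. By \eqref{eqClassical}, two actions which agree on the regular module agree on all modules placed in the same cohomological degree. Since $A$ is a shifted $B$-module, the evaluation map is injective. Since $B$ is a shifted $A$-module, it is surjective. The action of the $G$-centre on modules and the evaluation map are those of \cite[Section~6.1]{CM}, and the bookkeeping by orbit categories is standard, see \cite{As}. What is new is the proof of bijectivity. It uses no generation property of tilting modules, no distinguished triangles and no dimension count. The last point matters when $G$ is infinite, see Remark~\ref{RemDim}.

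The introduction of \cite{CM} raises the problem of removing the assumption that $F$ is strong. We solve it with the same evaluation map and two further ingredients. One is a homotopy on a mapping cone, in the spirit of \cite[Section~2]{Ri1}. The other is the duality between linear cellular automata and modules over group algebras, compare \cite{Ba,CCP}. Derived invariants of this kind are usually obtained from tilting complexes of bimodules, see \cite{Ri2,Ke,Ye}, and \cite{VZ} for standard equivalences in the presence of a group action. We do not need such complexes. Apart from basic homological algebra, the only result we quote is that surjective endomorphisms of finitely generated modules over commutative rings are bijective, and the strong case does not use it.

Section~\ref{SecNot} recalls the definitions. Section~\ref{SecMain} contains the complete proof of the theorem of Coulembier and Mazorchuk and is independent of everything after it. Section~\ref{SecGen} deals with equivalences which are not strong. Sections~\ref{SecExt} and~\ref{SecSuper} give the consequences for extended centres and for superalgebras. Two auxiliary statements of Section~\ref{SecGen} are proved in Appendix~\ref{App}.

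\section{Notation and conventions}\label{SecNot}

Throughout, $\mk$ is any field, $G$ is any abelian group, written additively, and $A$, $B$ are finite dimensional unital $G$-graded $\mk$-algebras. Functors are $\mk$-linear. Statements of \cite{CM} are numbered as in the arXiv version.

We write $A$-gmod for the category of finite dimensional graded left $A$-modules with maps of degree zero, and $\cD_A=\cD^b(A\mbox{-gmod})$. The grading shifts $\Pi_g$ are given by $(\Pi_gM)_h=M_{g+h}$, and $[n]$ is the cohomological shift.

A functor $F:\cD_A\to\cD_B$ is {\em graded} if it is equipped with natural isomorphisms $\xi^g:F\Pi_g\Rightarrow\Pi_gF$ such that $\xi^0$ is the identity and
\begin{equation}\label{eqXi}
\Pi_g(\xi^h)\circ\xi^g_{\Pi_h}\;=\;\xi^{g+h},\qquad\mbox{for all }g,h\in G.
\end{equation}
A {\em gradable derived equivalence} is a graded triangulated functor $F$ with a graded triangulated quasi-inverse $F^{-1}$. It is {\em strong} if each of $F(A)$ and $F^{-1}(B)$ is isomorphic to a complex concentrated in one cohomological degree.

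The {\em $G$-centre} $\cZ^G(A)$ is the algebra, under pointwise operations, of all functions $x:G\to A$, $k\mapsto x^{(k)}$, with
\begin{equation}\label{eqZ}
x^{(k)}a\;=\;a\,x^{(k+h)},\qquad\mbox{for all }h,k\in G\mbox{ and }a\in A_h.
\end{equation}
It is $G$-graded, with $\cZ^G(A)_g$ consisting of the functions with values in $A_g$, and $G$ acts on it by translating $k$. For $\chi\in\hat G=\Hom(G,\mk^\times)$, let $\cZ^G(A)_{g,\chi}$ be the $\chi$-eigenspace of this action on $\cZ^G(A)_g$. These spaces are the components of the $G\times\hat G$-grading of \cite{CM}. For general $G$ they need not span $\cZ^G(A)$, so we keep track of the action itself. We call a map {\em admissible} if it is an algebra morphism which preserves $G$-degrees and commutes with translations.

\section{The $G$-centre}\label{SecMain}

The aim of this section is \cite[Theorem~41]{CM}, in the following form.

\begin{theorem}\label{ThmMain}
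A strong gradable derived equivalence $F:\cD_A\to\cD_B$ induces an admissible isomorphism $\cZ^G(A)\to\cZ^G(B)$. In particular, this isomorphism maps $\cZ^G(A)_{g,\chi}$ onto $\cZ^G(B)_{g,\chi}$, for all $(g,\chi)\in G\times\hat G$.
\end{theorem}

\subsection{Central families}\label{SecFam}

Let $\cC_A$ be the orbit category of $\cD_A$. It has the objects of $\cD_A$ and the graded morphism spaces
$$\Hom_{\cC_A}(X,Y)\;=\;\bigoplus_{g\in G}\Hom_{\cD_A}(X,\Pi_gY).$$
The composite of $f:X\to\Pi_gY$ and $f':Y\to\Pi_hZ$ is $\Pi_g(f')\circ f$. For modules $M$ and $N$, a morphism $M[n]\to N[n]$ of degree $g$ is just an $A$-linear map $M\to N$ of degree~$g$.

\begin{definition}
A {\em central family} $c$ on $\cC_A$ consists of elements $c_X^{(k)}\in\End_{\cC_A}(X)$, for all objects $X$ and all $k\in G$, such that
\begin{equation}\label{eqFam}
f\circ c_X^{(k)}\;=\;c_Y^{(k+h)}\circ f,\qquad\mbox{for every $f:X\to Y$ of degree $h$.}
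\end{equation}
\end{definition}

Central families form an algebra, with $(cd)_X^{(k)}=d_X^{(k)}\circ c_X^{(k)}$, on which $G$ acts by translating $k$. A family has degree $g$ if all its members do. Two families {\em agree at $X$} if their members at $X$ coincide for all $k$. By \eqref{eqFam}, this depends only on the isomorphism class of $X$ in $\cD_A$.

A gradable derived equivalence $F$ extends to a degree preserving equivalence $\cC_A\to\cC_B$, which sends $f:X\to\Pi_gY$ to $\xi^g_Y\circ F(f)$. Indeed, this is bijective on morphism spaces, and it respects composition by \eqref{eqXi} and naturality of $\xi^g$. Hence $F$ gives an admissible bijection between the central families on $\cC_A$ and on $\cC_B$. It sends $c$ to the unique family whose members at $F(X)$ are the images of the $c_X^{(k)}$.

\begin{lemma}\label{LemKey}
${}$
\begin{enumerate}[(i)]
\item There is an admissible map $x\mapsto\tilde x$ from $\cZ^G(A)$ to central families on $\cC_A$, given on each term $M$ of a complex by
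$$\tilde x_M^{(k)}(v)\;=\;x^{(k-j)}v,\qquad\mbox{for }v\in M_j.$$
\item Fix $n\in\mZ$. Setting $r^A_n(c)^{(k)}=c_{A[n]}^{(k)}(1)$ defines an admissible map $r_n^A$ from central families on $\cC_A$ to $\cZ^G(A)$, and $r_n^A(\tilde x)=x$.
\item If $x=r_n^A(c)$, then $\tilde x$ and $c$ agree at $M[n]$, for every $M$ in $A${\rm-gmod}.
\end{enumerate}
\end{lemma}

\begin{proof}
Both maps are visibly linear, unital and compatible with degrees and translations.

(i) For $a\in A_h$ and $v\in M_j$, Equation~\eqref{eqZ} gives $x^{(k-j-h)}av=ax^{(k-j)}v$, so $\tilde x^{(k)}_M$ is $A$-linear. If $f$ is an $A$-linear map of degree $h$, both sides of \eqref{eqFam} send $v$ to $x^{(k-j)}f(v)$. So the $\tilde x_X^{(k)}$ are chain maps, and \eqref{eqFam} holds for chain maps. It then holds for inverses of quasi-isomorphisms, and hence in $\cC_A$. For $x$ of degree $g$ and $y\in\cZ^G(A)$, we have $y^{(k-j-g)}x^{(k-j)}v=x^{(k-j)}y^{(k-j)}v$, which says that $\tilde x\tilde y=\widetilde{xy}$.

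(ii) and (iii). Put $x^{(k)}=c^{(k)}_{A[n]}(1)$. For $v\in M_j$, the map $f:A\to M$, $a\mapsto av$, has degree $j$. By \eqref{eqFam},
\begin{equation}\label{eqKey}
c^{(k)}_{M[n]}(v)\;=\;c^{(k)}_{M[n]}(f(1))\;=\;f\big(c^{(k-j)}_{A[n]}(1)\big)\;=\;x^{(k-j)}v.
\end{equation}
For $M=A$, the left-hand side equals $vx^{(k)}$, by $A$-linearity. Thus $x\in\cZ^G(A)$, and \eqref{eqKey} is claim~(iii). Since $c^{(k)}_{A[n]}$ is right multiplication by $x^{(k)}$, the map $r^A_n$ is multiplicative. Finally, $r_n^A(\tilde x)=x$ because $1\in A_0$.
\end{proof}

\subsection{Strong derived equivalences}

\begin{proof}[Proof of Theorem~\ref{ThmMain}]
As $F$ is strong, there are a graded $B$-module $T$, a graded $A$-module $S$ and integers $m,n$ with
$$F(A)\cong T[m]\qquad\mbox{and}\qquad F(S[n])\cong B[m].$$
Identify the central families on $\cC_A$ and $\cC_B$ by means of $F$, and consider the admissible map
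$$\rho:\;\cZ^G(A)\to\cZ^G(B),\qquad x\mapsto r^B_m(\tilde x).$$

If $\rho(x)=0$, then $\tilde x$ vanishes at $T[m]$, by Lemma~\ref{LemKey}(iii) for $B$. This means that it vanishes at $A$, so $x=0$.

Given $y\in\cZ^G(B)$, put $x=r^A_n(\tilde y)$. Then $\tilde x$ and $\tilde y$ agree at $S[n]$, by Lemma~\ref{LemKey}(iii) for $A$. This means that they agree at $B[m]$, so $\rho(x)=r^B_m(\tilde y)=y$.
\end{proof}

\begin{remark}\label{RemDim}
In \cite{CM}, bijectivity is derived from the existence of graded injections in both directions and the finite dimension of $A$. For infinite $G$ this step needs a supplement, as the components of $\cZ^G(A)$ can be infinite dimensional. For instance, $\cZ^G(\mk)_0$ consists of all functions $G\to\mk$. The proof above exhibits a preimage and so does not meet this difficulty.
\end{remark}

\section{Arbitrary gradable derived equivalences}\label{SecGen}

We now drop the assumption that $F$ is strong.

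\begin{theorem}\label{ThmGen}
Every gradable derived equivalence $F:\cD_A\to\cD_B$ induces an admissible isomorphism $\cZ^G(A)\to\cZ^G(B)$.
\end{theorem}

We fix $F$ and write $E=F^{-1}$. An object is {\em perfect} if it is isomorphic to a bounded complex of projective modules. A linear map $\theta$ between $G$-centres is {\em local} if there is a finite set $K\subset G$ such that $x|_K=0$ implies $\theta(x)^{(0)}=0$. The following two lemmas are of a standard kind and are proved in Appendix~\ref{App}. The first is the graded version of an observation in \cite[Section~6]{Ri1}. The second is obvious for finite $G$.

\begin{lemma}\label{LemPerf}
The functors $F$ and $E$ preserve perfect objects.
\end{lemma}

\begin{lemma}\label{LemSurj}
An injective local linear map $\theta:\cZ^G(A)\to\cZ^G(A)$ which commutes with translations is bijective.
\end{lemma}

\subsection{Evaluation on tilting complexes}

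A non-zero natural transformation between exact functors can vanish on a tilting complex, see \cite[Appendix~B.2]{CM}. The next statement rules this out in our situation.

\begin{proposition}\label{PropEv}
Let $\Gamma$ and $\Upsilon$ be exact endofunctors of $A${\rm-gmod} and $B${\rm-gmod}, and let $\eta:\Id\Rightarrow\Gamma$ be a natural transformation. Apply all three termwise to complexes, and assume that $\Gamma E\cong E\Upsilon$. If $\eta_{E(\Pi_kB)}=0$ in $\cD_A$, for all $k\in G$, then $\eta_A=0$.
\end{proposition}

\begin{proof}
Call $X$ {\em null} if $\eta_X=0$ in $\cD_A$. Since $A\cong E(F(A))$ and $F(A)$ is perfect, it suffices to show that $E(P)$ is null for every bounded complex $P$ of projectives. We use induction on the number of non-zero terms of $P$. Null objects are closed under isomorphisms, finite sums, summands and cohomological shifts. This settles the case of at most one term.

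Otherwise, let $P'\subset P$ be the subcomplex formed by the rightmost non-zero term, and set $P''=P/P'$. There are no non-zero chain maps $P''\to\Upsilon P'$, so $\Hom_{\cD_B}(P'',\Upsilon P')=0$. Choose bounded complexes of projectives $U\cong E(P'')[-1]$ and $V\cong E(P')$. Then
\begin{equation}\label{eqVanish}
\Hom_{\cD_A}(U[1],\Gamma V)=0,
\end{equation}
and $E(P)$ is isomorphic to the cone $C=V\oplus U[1]$ of a chain map $f:U\to V$. By induction, $U$ and $V$ are null. As they consist of projectives, there are homotopies $s,t$ with
$$\eta_U=\Gamma(d_U)s+sd_U\qquad\mbox{and}\qquad\eta_V=\Gamma(d_V)t+td_V.$$
With $d_C=\left(\begin{smallmatrix}d_V&f\\0&-d_U\end{smallmatrix}\right)$ and $u=\left(\begin{smallmatrix}t&0\\0&-s\end{smallmatrix}\right)$, we find
$$\eta_C-\Gamma(d_C)u-ud_C\;=\;\begin{pmatrix}0&\Gamma(f)s-tf\\0&0\end{pmatrix}.$$
This chain map kills the subcomplex $V$ and takes values in the subcomplex $\Gamma V$. It thus factors through a chain map $U[1]\to\Gamma V$, and is zero in $\cD_A$ by \eqref{eqVanish}. Hence $C$ is null.
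\end{proof}

\subsection{Bijectivity}

\begin{proof}[Proof of Theorem~\ref{ThmGen}]
Identify central families by means of $F$ and consider the admissible maps
$$\rho:\cZ^G(A)\to\cZ^G(B),\;\; x\mapsto r_0^B(\tilde x),\qquad\sigma:\cZ^G(B)\to\cZ^G(A),\;\; y\mapsto r_0^A(\tilde y).$$
Suppose that $x$ has degree $g$ and $\rho(x)=0$. By Lemma~\ref{LemKey}(iii), the family $\tilde x$ vanishes at each $\Pi_kB$, that is, at each $E(\Pi_kB)$. For $l\in G$, Proposition~\ref{PropEv} applies to $\tilde x^{(l)}:\Id\Rightarrow\Pi_g$ and gives $x^{(l)}=0$. So $\rho$ is injective. Exchanging the roles of $E$ and $F$ in the proposition shows that $\sigma$ is injective.

Let $K$ be the finite set of all $-j$ such that some term of $E(B)$ is non-zero in degree $j\in G$. If $x|_K=0$, then $\tilde x^{(0)}_{E(B)}=0$, so $\rho(x)^{(0)}=0$. Thus $\rho$ is local. Likewise $\sigma$ is local, say with finite set $K'$. As $\rho$ commutes with translations, $\sigma\rho$ is local with finite set $K+K'$. By Lemma~\ref{LemSurj}, $\sigma\rho$ is bijective. Since $\sigma$ is injective, $\rho$ is bijective.
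\end{proof}

\section{Extended centre}\label{SecExt}

In this section $G$ is trivial, and an arbitrary group $H$ acts through $\phi:H\to\Aut(A)$ and $\omega:H\to\Aut(B)$. Let $\Phi_h$ and $\Omega_h$ be the functors which twist modules by $\phi_h^{-1}$ and $\omega_h^{-1}$. A functor $F$ {\em intertwines} $\Phi$ and $\Omega$ if there are natural isomorphisms $\xi^h:F\Phi_h\Rightarrow\Omega_hF$, trivial for the identity element, with $\Omega_k(\xi^h)\circ\xi^k_{\Phi_h}=\xi^{kh}$.

The {\em extended centre} $\cZ^\phi(A)$ is the $H$-graded subalgebra of $A\otimes\mk H$ spanned by those $a\otimes h$ for which $ab=\phi_h(b)a$, for all $b\in A$. For strong equivalences, the following is \cite[Theorem~16]{CM}.

\begin{theorem}
A triangulated equivalence $F:\cD_A\to\cD_B$ which intertwines $\Phi$ and $\Omega$ induces an isomorphism $\cZ^\phi(A)\cong\cZ^\omega(B)$ of $H$-graded algebras.
\end{theorem}

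\begin{proof}
Form the orbit category in which a morphism $X\to Y$ of degree $h$ is a morphism $X\to\Phi_{h^{-1}}Y$ in $\cD_A$. Between modules, this is a $\phi_h$-semilinear map. By a family of degree $h$ we now mean a collection of endomorphisms $c_X$ of degree $h$ which commute with the morphisms of $\cD_A$. We multiply families by composition. As in Subsection~\ref{SecFam}, $F$ extends to the orbit categories and identifies the families for $A$ with those for $B$.

An element $a\otimes h\in\cZ^\phi(A)$ defines the family $v\mapsto av$ of degree $h$. Conversely, let $c$ have degree $h$ and put $a=c_A(1)$. By \eqref{eqClassical}, $c$ acts on all modules as $v\mapsto av$. In particular $ab=c_A(b)=\phi_h(b)a$, so $a\otimes h\in\cZ^\phi(A)$. Both assignments are multiplicative. The first for $A$, followed by the second for $B$, is a graded algebra morphism $\cZ^\phi(A)\to\cZ^\omega(B)$. It is injective by Proposition~\ref{PropEv}, with $\Gamma=\Phi_{h^{-1}}$ and $\Upsilon=\Omega_{h^{-1}}$. By symmetry, there is also a graded injection in the other direction. Here all graded components are finite dimensional, so both maps are bijective.
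\end{proof}

\section{Superalgebras}\label{SecSuper}

Let $G=\mZ_2=\{\oa,\ob\}$ and $\mathrm{char}(\mk)\neq2$, so that $\hat G=\{\chi_0,\chi_1\}$ with $\chi_i(\ob)=(-1)^i$. The map $x\mapsto x^{(\oa)}$ identifies $\cZ^G(A)_{g,\chi}$ with the space of all $z\in A_g$ such that $za=\chi(h)az$, for all $h\in G$ and $a\in A_h$. The super centre and the anti centre of $A$ are therefore
$$s\cZ(A)=\cZ^G(A)_{\oa,\chi_0}\oplus\cZ^G(A)_{\ob,\chi_1}\quad\mbox{and}\quad a\cZ(A)=\cZ^G(A)_{\oa,\chi_1}\oplus\cZ^G(A)_{\ob,\chi_0},$$
and $\cZ^G(A)$ is their external direct sum, as in \cite[Proposition~42]{CM}. Theorem~\ref{ThmGen} thus extends \cite[Theorem~45]{CM} to equivalences which are not strong.

\begin{corollary}
If the superalgebras $A$ and $B$ are gradable derived equivalent, then there are algebra isomorphisms $s\cZ(A)\cong s\cZ(B)$ and $s\cZ(A)\oplus a\cZ(A)\cong s\cZ(B)\oplus a\cZ(B)$.
\end{corollary}

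The ghost centre of \cite{Go} is the sum $s\cZ(A)+a\cZ(A)$ taken inside $A$. Its invariance is left undecided in \cite[Section~7.2]{CM}. It fails already for graded Morita equivalences.

\begin{example}
Let $A=\mk$ and $B=\End_\mk(V)$, where $V_{\oa}=V_{\ob}=\mk$. The functor $V\otimes-$ is an equivalence from $A$-gmod to $B$-gmod which commutes with grading shifts. The ghost centre of $A$ has dimension one. That of $B$ contains both $1\in s\cZ(B)$ and $\mathrm{diag}(1,-1)\in a\cZ(B)$.
\end{example}

\appendix

\section{Auxiliary results for Section~\ref{SecGen}}\label{App}

\begin{proof}[Proof of Lemma~\ref{LemPerf}]
Consider the following property of $X\in\cD_A$: for each $Y\in\cD_A$ there is $i_0$ such that
$$\Hom_{\cD_A}(X,\Pi_gY[i])=0,\qquad\mbox{for all }i\ge i_0\mbox{ and }g\in G.$$
Gradable derived equivalences preserve this property, and perfect objects have it for degree reasons. Conversely, suppose that $X$ has it. Let $P$ be a minimal projective resolution of $X$, and let $Y$ be the largest semisimple quotient of $A$ in $A$-gmod. By minimality, the space above is the space of morphisms $P^{-i}\to\Pi_gY$ in $A$-gmod. Every simple graded module is a summand of some $\Pi_gY$, so $P^{-i}=0$ for $i\ge i_0$. Hence $X$ is perfect.
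\end{proof}

\begin{proof}[Proof of Lemma~\ref{LemSurj}]
Put $Z=\cZ^G(A)$, and let $N\subset Z^*$ be the span of the functionals $x\mapsto\lambda(x^{(k)})$, where $\lambda\in A^*$ and $k\in G$. Under translation, $N$ is a finitely generated $\mk G$-module.

The canonical map $Z\to N^*$ is clearly injective, and it is also surjective. Indeed, a functional on $N$ determines a function $x:G\to A^{**}=A$. This function satisfies \eqref{eqZ}, because each coordinate of that equation is a linear relation among finitely many of the functionals spanning $N$.

A functional on $Z$ which factors through the restriction $Z\to A^K$, for a finite set $K$, belongs to $N$. Since $\theta$ is local and commutes with translations, $\mu\mapsto\mu\circ\theta$ is therefore a $\mk G$-linear endomorphism $\tau$ of $N$. Its transpose is $\theta$, which is injective, so $\tau$ is surjective. By \cite[Proposition~1.2]{Va}, see also \cite[Theorem~2.4]{Ma}, a surjective endomorphism of a finitely generated module over a commutative ring is bijective. Thus $\tau$ is bijective, and so is $\theta$.
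\end{proof}

\begin{thebibliography}{CCP}

\bibitem[As]{As} H.~Asashiba, A generalization of Gabriel's Galois covering functors and derived equivalences. J. Algebra {\bf 334} (2011), 109--149.

\bibitem[Ba]{Ba} L.~Bartholdi, Linear cellular automata, duality and sofic groups. arXiv:1612.06117.

\bibitem[CCP]{CCP} T.~Ceccherini-Silberstein, M.~Coornaert, X.~K.~Phung, On linear shifts of finite type and their endomorphisms. arXiv:2011.14191.

\bibitem[CY]{CY} X.-W.~Chen, Y.~Ye, The $\mathbf{D}$-standard and $\mathbf{K}$-standard categories. arXiv:1612.06051.

\bibitem[CM]{CM} K.~Coulembier, V.~Mazorchuk, The $G$-centre and gradable derived equivalences. arXiv:1703.02623.

\bibitem[Go]{Go} M.~Gorelik, On the ghost centre of Lie superalgebras. Ann. Inst. Fourier {\bf 50} (2000), 1745--1764.

\bibitem[Ke]{Ke} B.~Keller, Deriving DG categories. Ann. Sci. \'Ecole Norm. Sup. (4) {\bf 27} (1994), 63--102.

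\bibitem[KY]{KY} H.~Krause, Y.~Ye, On the centre of a triangulated category. Proc. Edinb. Math. Soc. (2) {\bf 54} (2011), 443--466.

\bibitem[Ma]{Ma} H.~Matsumura, Commutative ring theory. Cambridge University Press, 1986.

\bibitem[Ri1]{Ri1} J.~Rickard, Morita theory for derived categories. J. London Math. Soc. (2) {\bf 39} (1989), 436--456.

\bibitem[Ri2]{Ri2} J.~Rickard, Derived equivalences as derived functors. J. London Math. Soc. (2) {\bf 43} (1991), 37--48.

\bibitem[Va]{Va} W.~V.~Vasconcelos, On finitely generated flat modules. Trans. Amer. Math. Soc. {\bf 138} (1969), 505--512.

\bibitem[VZ]{VZ} Y.~Volkov, A.~Zvonareva, On standard derived equivalences of orbit categories. arXiv:1501.00709.

\bibitem[Ye]{Ye} A.~Yekutieli, Dualizing complexes, Morita equivalence and the derived Picard group of a ring. J. London Math. Soc. (2) {\bf 60} (1999), 723--746.

\end{thebibliography}

\end{document}
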